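\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\eps}{\epsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\df}{\textbf}

\title[Dyadic tilings in higher dimensions]{The Critical Point for Dyadic Tilings in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Declare each dyadic box of volume $2^{-n}$ in the $d$-dimensional unit cube
to be available with probability $p$, independently. We prove that in every
dimension $d\geq3$ there is a single critical value $p_c(d)$: the probability
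that available boxes can tile the cube tends to $0$ below it and to $1$ above
it. This answers a question of Angel, Holroyd, Kozma, W\"astlund and Winkler,
whose argument for the plane relies on a decomposition that fails in higher
dimensions. We also show that throughout the supercritical phase the
probability that no tiling exists is $\exp(-\Theta(n^{d-1}))$. The proof
combines a localization theorem for rare monotone events with a construction
of sparse containers for tilings.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Fix a dimension $d$. A \df{dyadic tile} is a box
\[
\prod_{i=1}^d\Bigl[\frac{j_i}{2^{a_i}},\frac{j_i+1}{2^{a_i}}\Bigr)
\subseteq[0,1)^d,
\]
where the $a_i$ and $j_i$ are non-negative integers. Its \df{shape} is the
vector $a=(a_1,\dots,a_d)$, and its \df{order} is $a_1+\dots+a_d$. There are
\[
s_n:=\binom{n+d-1}{d-1}
\]
shapes of order $n$, and the $2^n$ tiles of any one of them partition the
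cube. A \df{tiling} of a region is a partition of it into tiles.

Make each order-$n$ tile \df{available} with probability $p$, independently,
and write $T_n(p)$ for the probability that the cube has a tiling by available
tiles. Put
\[
p_c=p_c(d):=\inf\{p: T_n(p)\to1\text{ as }n\to\infty\}.
\]
Angel, Holroyd, Kozma, W\"astlund and Winkler \cite{AHKWW} proved Spencer's
conjecture that $p_c(2)<1$, and it follows that $p_c(d)<1$ for all $d\geq2$.
They also proved that in the plane $T_n(p)\to0$ whenever $p<p_c$. In higher
dimensions they showed that $T_n$ rises from near $0$ to near $1$ across an
interval of length $o(1)$. This leaves open the possibility that the interval
moves back and forth forever as $n$ grows, and they asked whether that can
happen when $d=3$ \cite[Open problem (iii)]{AHKWW}. We show that it cannot, in
any dimension, and we determine the order of the logarithm of the failure
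probability at every supercritical $p$.

\begin{Thm}\label{T:main}
Let $d\geq3$. For each $p\in(0,1)$ other than $p_c$ there are constants
$c,c'>0$, depending on $p$ and $d$, such that for all large $n$,
\begin{align*}
T_n(p)&\leq e^{-cn} &&\text{if }p<p_c;\\
e^{-c'n^{d-1}}\leq 1-T_n(p)&\leq e^{-cn^{d-1}} &&\text{if }p>p_c.
\end{align*}
In particular $T_n(p)\to0$ below $p_c$, and $T_n(p)\to1$ above it.
\end{Thm}

Both cases occur, since $p_c\geq8^{-d}$ by a simple count
(Lemma~\ref{L:count}). The lower bound on $1-T_n(p)$ comes from the event that
all $s_n$ tiles containing the origin are unavailable. So, as soon as $p$
exceeds $p_c$, no obstruction to tiling is cheaper than an uncovered point by
more than a constant factor in the exponent. We do not claim that the
subcritical rate is optimal.

The reason that the threshold cannot oscillate is that success at one large
order forces success, at a slightly larger $p$, at all sufficiently large
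orders.

\begin{Thm}\label{T:criterion}
Let $d\geq3$. There is $n_0=n_0(d)$ such that if $T_n(p)\geq1/2$ for a single
$n\geq n_0$, then $p_c\leq p+n^{-1/7}$.
\end{Thm}

Our main tool makes no reference to tiles. For a finite set $V$, let $\mu_q$
be the law of the random subset containing each element independently with
probability $q$. The next theorem says that an increasing event of probability
$e^{-k}$ becomes likely if we raise $q$ slightly and add about $k$ further
elements, and that these elements can be selected by inspecting only
polynomially many coordinates.

\begin{Thm}\label{T:local}
For every $\kappa\in(0,1/2)$ there is a constant $K$ with the following
property. Let $A$ be an increasing family of subsets of a finite set $V$.
Suppose that $\kappa\leq q<q+\delta\leq1-\kappa$, that $k\geq1$ and
$0<\eps\leq1/2$, and that $\mu_q(A)\geq e^{-k}$. Then there are a
deterministic set $R\subseteq V$ with
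\[
|R|\leq\Bigl(\frac{k}{\eps\delta}\Bigr)^{K/\delta}
\]
and random sets $Z\subseteq V$ and $S\subseteq R$ such that:
\begin{enumerate}
\item[(i)] $Z$ has law $\mu_{q+\delta}$, and the pair $(S,Z\cap R)$ is
independent of $Z\setminus R$;
\item[(ii)] $\E|S|\leq Kk/\delta^2$;
\item[(iii)] $\P(Z\cup S\in A)\geq1-\eps$.
\end{enumerate}
\end{Thm}

When $k$ is bounded, this is close to what Friedgut's junta theorem
\cite{F98} provides. For large $k$ the junta theorem gives a set $R$ of size
$e^{O(k/\delta)}$, which in our application would be far too large. Related
structure theorems for events of small influence appear in
\cite{F99,Hatami,KLLM,LM,FM}, and the case of rare events is the subject of
conjectures of Kahn and Kalai \cite{KK}.

Passing from a sharp threshold to a convergent one is a familiar difficulty.
For random $k$-SAT, sharpness goes back to Friedgut \cite{F99}, while
convergence was proved only recently, by Carenini \cite{Car} (see also
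\cite{OAI}). Our strategy of using containers to exclude a local cause of
failure has a precedent in work of Friedgut, H\`an, Person and Schacht
\cite{FHPS} on sharp thresholds in Ramsey theory; see also \cite{FKSS}. For
the enumeration and uniform sampling of planar dyadic tilings, see
\cite{LSV,JRS,CLS}.

\section{Preliminaries, and outline of proof}\label{S:prelim}

From now on $d\geq3$. Write $\D_n$ for the set of order-$n$ tiles. A tile of
order $m$ is an affine copy of the cube, and the order-$(m+n)$ tiles inside it
correspond to $\D_n$. Hence it can be tiled by available tiles of order $m+n$
with probability $T_n(p)$.

Let $G_n$ be the group, of order $2^{dn}$, whose elements flip some chosen
subset of the first $n$ binary digits of each coordinate. As observed in
\cite{AHKWW}, it maps tilings to tilings, preserves shapes, and is transitive
on the tiles of each shape of order at most $n$.

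\begin{Lemma}\label{L:FK}
There is an absolute constant $c_0\in(0,1]$ such that for $n\geq1$ and
$0\leq p<p+\delta\leq1$:
\begin{enumerate}
\item[(i)] if $T_n(p)\geq1/2$, then $1-T_n(p+\delta)\leq2^{-c_0\delta n-1}$;
\item[(ii)] if $T_n(p+\delta)\leq1/2$, then $T_n(p)\leq2^{-c_0\delta n-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the theorem of Friedgut and Kalai \cite{FK} in the form stated in
\cite[\S3]{AHKWW}: if an increasing event is invariant under a permutation
group whose orbits all have size at least $m$, and has probability greater
than $\eps$ at $p$, then it has probability greater than $1-\eps$ at
$p+c\log(1/2\eps)/\log m$, for an absolute constant $c$. Take the group $G_n$,
with $m=2^n$, $c_0=\min(1,1/c)$ and $\eps=2^{-c_0\delta n-1}$.
\end{proof}

We will need to know that the relevant values of $p$ stay away from $0$. A
crude estimate suffices.

\begin{Lemma}\label{L:count}
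The cube has at most $8^{d2^n}$ tilings by order-$n$ tiles, so
$T_n(p)\leq(8^dp)^{2^n}$. In particular $p_c\geq8^{-d}$, and $T_n(p)\geq1/2$
implies $p\geq8^{-d}/2$.
\end{Lemma}

\begin{proof}
Each side of a tile $t$ is specified by a binary word, namely the initial
digits common to its points. Let $z(t)$ list the numbers of trailing zeros in
these $d$ words. The tile is determined by $z(t)$ together with its
lexicographically least point, which we call its corner. List the tiles of a
tiling in the lexicographic order of their corners. Each corner is the least
point left uncovered by the earlier tiles, so the tiling is determined by the
sequence of vectors $z(t)$. This is a sequence of $M=d2^n$ non-negative
integers.

If $g$ is uniform in $G_n$, then each entry of $z(gt)$ has mean at most $1$.
Every tiling therefore has an image under $G_n$ whose $M$ integers sum to at
most $M$. There are $\binom{2M}{M}\leq4^M$ such sequences, and
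$|G_n|\leq2^M$.
\end{proof}

We write $H$ for entropy, $I$ for mutual information and $\KL$ for relative
entropy, all with natural logarithms, and $\kl(x\|y)$ for the relative entropy
of Bernoulli distributions with means $x$ and $y$. Besides the chain rule and
the data processing inequality we use three standard facts (see e.g.\
\cite{CT}). Relative entropy with respect to a product measure is at least the
sum of the relative entropies of the marginals. Total variation distance is at
most $\sqrt{\KL/2}$ (Pinsker's inequality), and in particular
$\kl(x\|y)\geq2(x-y)^2$. Finally,
\begin{equation}\label{eq:chernoff}
\kl\bigl(\theta(1-x)\,\big\|\,\theta\bigr)\geq\theta x^2/2
\qquad(0\leq x\leq1,\ 0<\theta<1).
\end{equation}

\subsection*{Outline of proof}

In the plane, every tiling respects one of the two medians of the square
\cite{LSV,JRS}. This gives $T_{n+1}\leq2T_n^2$, so that failure at one order
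propagates to all higher orders; the uniqueness of the critical point in
\cite{AHKWW} rests on this inequality. In three dimensions a tiling can
contain three long tiles, one crossing each median plane, and the
decomposition is lost. We will propagate success instead of failure.

Suppose that the cube is tileable at order $N$ except with probability
$8^{-N-1}$. Then we can treat boxes made of $2^N$ tiles as single tiles, and
the planar theorem of \cite{AHKWW} takes care of all higher orders. Starting
from $T_n(p)\geq1/2$, Lemma~\ref{L:FK} does give an exponentially small
failure probability at $p+\delta$, but its rate is proportional to $\delta$.
The whole problem is to improve this rate to a fixed constant, however small
$\delta$ is. Symmetry cannot do so unaided, since the Friedgut--Kalai bound is
sharp for general symmetric events.

Suppose, then, that failure at order $N$ has probability greater than
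$8^{-N-1}$. By Theorem~\ref{T:local}, at a slightly smaller $p$ an adversary
can usually prevent tiling by deleting a set $S$ of about $N$ tiles, chosen
after looking at only a tiny part $R$ of the configuration.

On the other hand, we can find a tiling that keeps out of the adversary's way.
By first cutting the cube into a random grid, we spread the shapes of the
tiles used over about $N^{d-1}$ possibilities. That is not yet enough, because
the tiling and $S$ depend on the same configuration and could be correlated.
However, a sparse random sample of the tiles of a tiling already determines
the shapes of the others up to a small error. The tiles compatible with the
sample form a \emph{container} $C$, whose density is only a little more than
$N^{-(d-1)}$. The sample has so little entropy that $C$ is almost independent
of the configuration in $R$, and hence of $S$. Up to small powers of $N$, the
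chance that $S$ meets $C$ is thus $N\cdot N^{-(d-1)}$. This tends to $0$ when
$d\geq3$, which is the desired contradiction.

\subsection*{Organization}
In \S\ref{S:seeds} we pass from one good order to all higher orders.
Theorem~\ref{T:local} is proved in \S\ref{S:local}, which can be read on its
own. We construct the containers in \S\ref{S:containers}, and in
\S\ref{S:proof} we put the pieces together to obtain Theorems~\ref{T:main}
and~\ref{T:criterion}. Some open problems follow.

\section{Blocks and seeds}\label{S:seeds}

Call a pair $(N,p)$ a \df{seed} if
\[
1-T_N(p)\leq8^{-(N+1)}.
\]
For instance, $(0,p)$ is a seed whenever $p\geq7/8$.

\begin{Prop}\label{P:seed}
If $(N,p)$ is a seed, then there is $c=c(N,d)>0$ such that
$1-T_{N+m}(p)\leq\exp(-cm^{d-1})$ for all $m\geq1$. In particular
$p\geq p_c$.
\end{Prop}

We need the planar theorem in the combinatorial form in which it is proved.

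\begin{Thm*}[Angel, Holroyd, Kozma, W\"astlund and Winkler; \cite{AHKWW}]
For each $m\geq0$ there is a family $\mathcal B_m$ of sets of planar order-$m$
tiles such that
\[
\sum_{B\in\mathcal B_m}8^{-|B|}\leq(3/4)^m,
\]
and such that any set of order-$m$ tiles whose removal leaves the square
untileable contains a member of $\mathcal B_m$.
\end{Thm*}

(In their terminology, $\mathcal B_m$ consists of the sets of leaf tiles of
those depth-$m$ chain trees whose chains are pairwise disjoint. The covering
property is established in \cite[\S6]{AHKWW}, and the sum is at most
$f_m(1/8,1/8)$, which is bounded in \cite[\S7]{AHKWW}.)

We also use Finner's inequality \cite{Finner}. If each of the events
$E_1,\dots,E_\ell$ is determined by a subset of a family of independent random
variables, and no variable lies in more than $J$ of these subsets, then
\begin{equation}\label{eq:finner}
\P(E_1\cap\dots\cap E_\ell)\leq\prod_i\P(E_i)^{1/J}.
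\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:seed}]
Refer to tiles of order $m$ as blocks, and call a block bad if it has no
tiling by available tiles of order $N+m$. Each block is bad with probability
at most $8^{-(N+1)}$.

Fix $a'=(a_3,\dots,a_d)$ with sum $j\leq m/10$, and consider only the blocks
whose shapes end in $a'$. Cutting the last $d-2$ coordinates according to $a'$
divides the cube into $2^j$ plates. The blocks within a plate correspond to
planar tiles of order $m-j$.

A tile of order $N+m$ lies in at most $N+1$ of these blocks. Indeed, if its
shape is $b$, then such a block is determined by $a_1$, where $a_1\leq b_1$
and $m-j-a_1\leq b_2$, while $b_1+b_2\leq N+m-j$. By \eqref{eq:finner}, any
given set $B$ of these blocks is entirely bad with probability at most
$8^{-|B|}$. By the planar theorem and a union bound, the probability that some
plate cannot be tiled by blocks that are not bad is at most
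\[
2^j(3/4)^{m-j}\leq\bigl(2^{1/10}(3/4)^{9/10}\bigr)^m\leq(5/6)^m.
\]

Now let $a'$ range over the vectors whose entries are multiples of $N+1$ in
$[0,m/(10d)]$. There are at least $(m/(10d(N+1)))^{d-2}$ of them. An
order-$(N+m)$ tile inside a block of shape $a$ has a shape $b$ with
$a_i\leq b_i\leq a_i+N$, so different choices of $a'$ involve disjoint sets of
tiles. These attempts to tile the cube are therefore independent, and each
fails with probability at most $(5/6)^m$.
\end{proof}

\section{Localizing a rare event}\label{S:local}

In this section we prove Theorem~\ref{T:local}. The letter $K$ denotes a
constant depending only on $\kappa$, whose value may change from line to line.

The first thing to try is to condition on $A$. This does not work, because the
resulting measure may be a mixture of many different ways of realizing $A$,
located on unrelated sets of coordinates. We instead use a measure on $A$ that
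is extremal for a hypercontractive inequality. Extremality forces the measure
to be hypercontractive itself, and this prevents it from being such a mixture.
The device is in the spirit of the ground state transform. Once it is in
place, the final step resembles the proof of the junta theorem \cite{F98}.

Put $q_j=q+j\delta/3$ for $j=0,1,2,3$. Give the elements of $V$ independent
uniform labels in $[0,1]$, and let $W\subseteq X\subseteq Y$ be the sets of
elements with labels at most $q_0$, $q_1$ and $q_2$ respectively. Write $\P$
for their joint law, and note that $W,X,Y$ is a Markov chain. Norms of
functions of $X$ or of $Y$ are taken with respect to $\P$. Set
\[
\sigma=\frac{\delta}{24+12\log(1/\kappa)},\qquad
\alpha=\frac12+\sigma,\qquad r=\frac1\alpha\in(3/2,2).
\]

\begin{Lemma}\label{L:hyper}
For all non-negative functions $u,v$,
\[
\E[u(X)v(Y)]\leq\|u(X)\|_{1/(\alpha+\sigma)}\,\|v(Y)\|_2.
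\]
\end{Lemma}

\begin{proof}
Let $\rho$ be the correlation of the indicators of $i\in X$ and $i\in Y$, so
\[
\rho^2=\frac{q_1(1-q_2)}{q_2(1-q_1)}\leq\frac{q_1}{q_2}\leq1-\frac\delta3.
\]
Conditioning on $Y$ sends each Fourier--Walsh basis function of degree $j$ for
$\mu_{q_1}$ to $\rho^j$ times the corresponding basis function for
$\mu_{q_2}$. Hence $\|\E[u(X)\mid Y]\|_2=\|\mathrm T_\rho u\|_2$, where
$\mathrm T_\rho$ is the usual noise operator for $\mu_{q_1}$. The general
hypercontractivity theorem \cite[Chapter 10]{OD} states that
$\|\mathrm T_\rho u\|_2\leq\|u\|_{t/(t-1)}$ whenever $t>2$ and
$\rho\leq(t-1)^{-1/2}\kappa^{1/2-1/t}$. Take $1/t=1/2-2\sigma$. The condition
holds because
\[
\frac{1-4\sigma}{1+4\sigma}\,\kappa^{4\sigma}
\geq1-8\sigma-4\sigma\log(1/\kappa)=1-\frac\delta3.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection*{The extremal measure}

Let $F(x)=\P(W\in A\mid X=x)$. Among all non-negative $u,v$ with
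$\|u(X)\|_r=\|v(Y)\|_2=1$, fix a pair that maximizes
\[
M:=\E\bigl[\mathbf 1_A(W)\,u(X)\,v(Y)\bigr]=\E\bigl[F(X)\,u(X)\,v(Y)\bigr].
\]
A maximizer exists by compactness, and the choice $u=v=1$ shows that
$M\geq e^{-k}$. Define
\[
f=Fu,\qquad \bar f(y)=\E[f(X)\mid Y=y],\qquad \bar v(x)=\E[v(Y)\mid X=x].
\]
Each of $u$ and $v$ is optimal given the other. By the case of equality in
H\"older's inequality,
\begin{equation}\label{eq:EL}
v=\bar f/M,\qquad u^{r-1}=F\bar v/M.
\end{equation}

Let $\Q$ be the law of $(W,X,Y)$ with density $\mathbf 1_A(W)u(X)v(Y)/M$ with
respect to $\P$. Since $A$ is increasing, $Y\in A$ holds $\Q$-almost surely.
By \eqref{eq:EL}, the $\Q$-marginals of $X$ and $Y$ have densities $u^r$ and
$v^2$. Relative to the corresponding conditional laws under $\P$, the
conditional laws under $\Q$ of $W$ given $X$, of $X$ given $Y$, and of $Y$
given $X$ have the respective densities
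\begin{equation}\label{eq:cond}
\mathbf 1_A(W)/F(X),\qquad f(X)/\bar f(Y),\qquad v(Y)/\bar v(X).
\end{equation}

\begin{Lemma}\label{L:extremal}
For all families $B,B'$ of subsets of $V$,
\begin{equation}\label{eq:rel}
\Q(X\in B,\,Y\in B')\leq\Q(X\in B)^\alpha\,\Q(Y\in B')^{1/2}.
\end{equation}
Moreover $D:=\KL(\Q\|\P)$ is at most $Kk/\delta$.
\end{Lemma}

\begin{proof}
By the maximality of $M$, applied to $u\mathbf 1_B$ and $v\mathbf 1_{B'}$,
the left side of \eqref{eq:rel} is at most
$\|u\mathbf 1_B\|_r\|v\mathbf 1_{B'}\|_2$. This equals the right side.

Let $D_X=\E_\Q\log u(X)^r$ and $D_Y=\E_\Q\log v(Y)^2$ be the relative
entropies of the marginals. From the definition of $\Q$,
\begin{equation}\label{eq:D}
D=\alpha D_X+\tfrac12D_Y+\log(1/M).
\end{equation}
We next use the usual duality between hypercontractive and entropy
inequalities (cf.\ \cite{CC}). The function
$\varphi=u(X)^{r(\alpha+\sigma)}v(Y)$ has $\P$-mean at most $1$ by
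Lemma~\ref{L:hyper}, so Jensen's inequality gives
\[
D\geq\E_\Q\log\varphi=(\alpha+\sigma)D_X+\tfrac12D_Y.
\]
Comparing with \eqref{eq:D}, we get $\sigma D_X\leq\log(1/M)\leq k$. Since
$D_Y\leq D$, equation \eqref{eq:D} now yields $D\leq2(k/\sigma+k)$.
\end{proof}

\subsection*{Losses}

Write $x-i$ for $x\setminus\{i\}$. For a non-negative function $\varphi$,
define its \df{loss} at $i$ by
\[
\Delta_i\varphi(x)=\Bigl(1-\frac{\varphi(x-i)}{\varphi(x)}\Bigr)^+\in[0,1],
\]
with $\Delta_i\varphi(x)=0$ if $\varphi(x)=0$. The loss vanishes unless
$i\in x$, and we always have
$\varphi(x-i)\geq(1-\Delta_i\varphi(x))\varphi(x)$.

\begin{Lemma}\label{L:loss}
We have, $\Q$-almost surely,
\begin{align}
\Delta_iv(Y)&\leq\E_\Q[\Delta_if(X)\mid Y],\label{eq:up}\\
\Delta_i\bar v(X)&\leq\E_\Q[\Delta_iv(Y)\mid X].\label{eq:down}
\end{align}
Furthermore,
\begin{equation}\label{eq:total}
\sum_{i\in V}\E_\Q\bigl[\Delta_if(X)^2\bigr]\leq Kk/\delta^2.
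\end{equation}
\end{Lemma}

\begin{proof}
Let $i\in y$. Under $\P$, the law of $X$ given $Y=y-i$ is the law of $X-i$
given $Y=y$. Therefore
\[
\bar f(y-i)=\E[f(X-i)\mid Y=y]
\geq\E\bigl[(1-\Delta_if(X))f(X)\bigm|Y=y\bigr].
\]
Dividing by $\bar f(y)$ and using \eqref{eq:EL} and \eqref{eq:cond} gives
\eqref{eq:up}. Similarly, if $i\in x$, then the law of $Y$ given $X=x-i$ is a
mixture of the laws of $Y$ and of $Y-i$ given $X=x$. Both $v(Y)$ and $v(Y-i)$
are at least $(1-\Delta_iv(Y))v(Y)$, and \eqref{eq:down} follows in the same
way.

To prove \eqref{eq:total} we first bound the losses of $v$ and $F$. Under $\P$
and given $Y=y$, the set $X$ omits each $i\in y$ independently with
probability $\theta=1-q_1/q_2\geq\delta/3$. Under $\Q$, by \eqref{eq:cond},
\[
\Q(i\notin X\mid Y=y)=\theta\,\frac{\bar f(y-i)}{\bar f(y)}
=\theta\,\frac{v(y-i)}{v(y)}\qquad(i\in y).
\]
Summing the relative entropies of these marginals and using
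\eqref{eq:chernoff}, we obtain
\[
\KL\bigl(\Q(X\in\cdot\mid Y=y)\,\big\|\,\P(X\in\cdot\mid Y=y)\bigr)
\geq\frac\delta6\sum_i\Delta_iv(y)^2.
\]
By the chain rule, the $\Q$-average of the left side is at most $D$. The same
argument applies to $W$ given $X$, with $F$ in place of $\bar f$ and
$1-q_0/q_1$ in place of $\theta$. Thus
\begin{equation}\label{eq:two}
\sum_i\E_\Q\bigl[\Delta_iv(Y)^2\bigr]\leq\frac{6D}\delta,\qquad
\sum_i\E_\Q\bigl[\Delta_iF(X)^2\bigr]\leq\frac{6D}\delta.
\end{equation}
By \eqref{eq:down} and Jensen's inequality, the same bound holds for the
losses of $\bar v(X)$.

Finally, \eqref{eq:EL} shows that $f$ is a constant multiple of
$F^{r/(r-1)}\bar v^{1/(r-1)}$, and the two exponents are at most $3$ and $2$.
Consequently
\[
1-\Delta_if\geq(1-\Delta_iF)^3(1-\Delta_i\bar v)^2
\geq1-3\Delta_iF-2\Delta_i\bar v.
\]
Together with \eqref{eq:two} and Lemma~\ref{L:extremal}, this gives
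\eqref{eq:total}.
\end{proof}

Put $\beta=\delta/24$, and define
\[
B_i=\{x:\Delta_if(x)>\beta\},\qquad B_i'=\{y:\Delta_iv(y)>2\beta\}.
\]
The next lemma says that large losses of $v$ are almost entirely confined to a
small set of coordinates.

\begin{Lemma}\label{L:R}
There is $R\subseteq V$ with $|R|\leq(k/(\eps\delta))^{K/\delta}$ and
\[
\sum_{i\notin R}\Q(Y\in B_i')\leq\eps.
\]
\end{Lemma}

\begin{proof}
Let $e_i=\Q(X\in B_i)$ and $e_i'=\Q(Y\in B_i')$. By \eqref{eq:total} and
Markov's inequality, $\sum_ie_i\leq Kk/\delta^4$. On the event $Y\in B_i'$,
inequality \eqref{eq:up} gives $2\beta<\beta+\Q(X\in B_i\mid Y)$. So by
\eqref{eq:rel},
\[
\beta e_i'\leq\Q(X\in B_i,\,Y\in B_i')\leq e_i^{\alpha}(e_i')^{1/2},
\]
which rearranges to $e_i'\leq\beta^{-2}e_i^{1+2\sigma}$. For
$R=\{i:e_i>\eta\}$ we deduce that
\[
|R|\leq\frac{Kk}{\delta^4\eta},\qquad
\sum_{i\notin R}e_i'\leq\frac{Kk}{\delta^6}\,\eta^{2\sigma}.
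\]
Choose $\eta$ so that the last expression equals $\eps$. Since
$1/\sigma\leq K/\delta$ and $k/(\eps\delta)\geq2$, the bound on $|R|$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
Take $R$ from Lemma~\ref{L:R}, and order $V$ so that the elements of $R$ come
first. Let $Y_{<i}$ be the part of $Y$ preceding $i$, and put
\[
b_i=b_i(Y_{<i})=\Q(i\in Y\mid Y_{<i}).
\]
We need two estimates on the amount by which $b_i$ exceeds $q_3=q+\delta$.
First, since $(x-a)^+\leq x^2/(4a)$ for $a>0$, Pinsker's inequality and the
chain rule give
\begin{equation}\label{eq:all}
\sum_i\E_\Q(b_i-q_3)^+\leq\frac3{4\delta}\sum_i\E_\Q(b_i-q_2)^2
\leq\frac{3D_Y}{8\delta}\leq\frac{Kk}{\delta^2}.
\end{equation}
Second, suppose that $i\in y$, that $v(y)>0$ and that $y\notin B_i'$. Then
$v(y-i)\geq(1-2\beta)v(y)$, so
\[
\Q(Y=y\mid Y-i=y-i)=\frac{q_2v(y)^2}{q_2v(y)^2+(1-q_2)v(y-i)^2}
\leq\frac{q_2}{(1-2\beta)^2}\leq q_3.
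\]
Hence $\Q(i\in Y,\,Y\notin B_i'\mid Y-i)\leq q_3$ almost surely. Averaging
given $Y_{<i}$, we find that $b_i\leq q_3+\Q(Y\in B_i'\mid Y_{<i})$, and so
\begin{equation}\label{eq:out}
\sum_{i\notin R}\E_\Q(b_i-q_3)^+\leq\sum_{i\notin R}\Q(Y\in B_i')\leq\eps.
\end{equation}

We finish with a sequential coupling, as in \cite{Marton}. Take fresh
independent uniform variables $(U_i)_{i\in V}$. Going through $V$ in order,
put $i$ in $Y$ if $U_i\leq b_i(Y_{<i})$, and put $i$ in $Z$ if $U_i\leq q_3$.
Then $Z$ has law $\mu_{q+\delta}$, while $Y$ has the same law as under $\Q$
and so lies in $A$. The probability that $i\in Y\setminus Z$ is
$\E_\Q(b_i-q_3)^+$.

Let $S=(Y\setminus Z)\cap R$. Both $S$ and $Z\cap R$ are functions of
$(U_i)_{i\in R}$, which gives (i). Property (ii) follows from \eqref{eq:all}.
By \eqref{eq:out}, with probability at least $1-\eps$ we have
$Y\subseteq Z\cup S$, and then $Z\cup S\in A$. This is (iii).
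\end{proof}

\section{Containers for tilings}\label{S:containers}

A tiling is an independent set in the graph that joins intersecting tiles. The
container method \cite{KW,BMS,ST} encloses an independent set in a small set
determined by a few of its elements. Here the few elements can simply be
sampled at random, because a tile whose shape differs greatly from the shapes
used near it must meet very many tiles of the tiling.

\begin{Prop}\label{P:container}
Let $n,L\geq1$ and $N=n+L$, and let $h$ be an integer with $1\leq h\leq N$.
Suppose that $1-T_n(p)\leq2^{-L-1}$, and let $Z\subseteq\D_N$ be the set of
unavailable order-$N$ tiles at parameter $p$. Then there is a random set
$C\subseteq\D_N$, jointly distributed with $Z$, such that:
\begin{enumerate}
\item[(i)] with probability at least $1/2$, the set $C\setminus Z$ contains a
tiling of the cube;
\item[(ii)] $\P(t\in C)\leq2(2h+1)^{d-1}/s_L+e^{-N}$ for every $t\in\D_N$;
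\item[(iii)] $I(C;Z\cap R)\leq dN^2\,2^{-h}|R|$ for every deterministic
$R\subseteq\D_N$.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose a shape $a$ of order $L$ uniformly at random, independently of $Z$, and
cut the cube into the $2^L$ blocks of that shape. In each block that can be
tiled by available order-$N$ tiles, choose one such tiling uniformly at
random, independently. If every block succeeds, let $\tau$ be the union of
these tilings; otherwise let $\tau=\emptyset$. By the hypothesis and a union
bound, $\P(\tau\neq\emptyset)\geq1/2$.

If $\tau=\emptyset$, put $C=\emptyset$. Otherwise, draw $m=N2^{N-h}$
independent uniform samples $t_1,\dots,t_m$ from $\tau$, and let $C$ consist
of all $t\in\D_N$ such that each $t_j$ is either equal to $t$ or disjoint from
it. Then $\tau\subseteq C\setminus Z$, which proves (i).

For (ii), we first claim that
\begin{equation}\label{eq:marginal}
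\P(t\in\tau)\leq1/s_L\qquad\text{for all }t\in\D_N.
\end{equation}
In the order-$n$ model, let $w(b)$ be the probability that an available tiling
exists and that a uniformly chosen one contains a given tile of shape $b$. By
$G_n$-invariance this depends only on $b$. Since a tiling has just one tile
containing the origin, $\sum_bw(b)\leq1$. Set $w(b)=0$ if $b$ has a negative
entry. If $t\in\D_N$ has shape $b$, then $\P(t\in\tau\mid a)\leq w(b-a)$, and
averaging over the $s_L$ values of $a$ gives \eqref{eq:marginal}.

Now fix $t\in\D_N$, of shape $b$. If a tile $t'\in\D_N$ of shape $b'$ meets
$t$, then it covers a fraction $2^{-\ell}$ of $t$, where
\[
\ell=\sum_i(b_i'-b_i)^+=\sum_i(b_i-b_i')^+.
\]
Call $t'$ \df{close} to $t$ if it meets $t$ and $\ell\leq h$. In that case
$|b_i-b_i'|\leq h$ for all $i$, so each point of $t$ lies in at most
$(2h+1)^{d-1}$ close tiles. Let $\phi$ be the fraction of $t$ covered by close
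tiles belonging to $\tau$. By \eqref{eq:marginal} and Markov's inequality,
\[
\P(\phi>1/2)\leq2(2h+1)^{d-1}/s_L.
\]
Suppose that $\tau\neq\emptyset$ and $\phi\leq1/2$. Then at least half of $t$
is covered by tiles of $\tau$ that each cover a fraction at most $2^{-h-1}$ of
it. There are at least $2^h$ of these, and $t\notin C$ if any one of them is
sampled. The conditional probability that none is sampled is at most
$(1-2^{h-N})^m\leq e^{-N}$. This proves (ii).

For (iii), note that $|\D_N|=s_N2^N\leq2^{dN}$, and that $C$ takes at most
$1+|\D_N|^m$ values. Therefore
\[
H(C)\leq dNm=dN^2\,2^{N-h}.
\]
Order $\D_N$ arbitrarily, let $Z_t$ be the indicator of $t\in Z$, and put
$I_t=I(C;Z_t\mid(Z_s)_{s<t})$. By the chain rule, $\sum_tI_t\leq H(C)$. The
$Z_t$ are independent, so for $t\notin J$ the quantity
$I(C;Z_t\mid(Z_s)_{s\in J})$ is increasing in the set $J$. It follows that
$I(C;Z\cap R')\leq\sum_{t\in R'}I_t$ for every $R'\subseteq\D_N$.

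The joint law of $(Z,C)$ is invariant under $G_N$, so
$I(C;Z\cap R)=I(C;Z\cap gR)$ for all $g\in G_N$. A fixed tile lies in $gR$ for
at most a fraction $2^{-N}|R|$ of the elements $g$. Averaging over $g$ gives
$I(C;Z\cap R)\leq2^{-N}|R|\,H(C)$, as required.
\end{proof}

\section{Finding a seed}\label{S:proof}

\begin{Prop}\label{P:find}
There is $n_0=n_0(d)$ such that if $n\geq n_0$ and $T_n(p)\geq1/2$, then
$(N,\min(1,p+n^{-1/7}))$ is a seed for some $N$.
\end{Prop}

\begin{proof}
Put $\delta=n^{-1/7}/2$. If $p+2\delta\geq7/8$ we may take $N=0$, so assume
that $p+2\delta<7/8$. By Lemma~\ref{L:count} we also have
$p\geq\kappa:=8^{-d}/2$. All asymptotic statements below refer to
$n\to\infty$, with constants depending only on $d$. Let
\[
L=\lfloor c_0\delta n\rfloor=\Theta(n^{6/7}),\qquad N=n+L,\qquad
h=\lceil n^{1/7}\log^2n\rceil.
\]
Suppose for a contradiction that $(N,p+2\delta)$ is not a seed.

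Let $V=\D_N$, and let $A$ be the family of subsets of $V$ whose removal leaves
the cube untileable. This family is increasing, and our supposition says that
\[
\mu_q(A)>e^{-k},\qquad\text{where }q=1-p-2\delta\text{ and }k=(N+1)\log8.
\]
Since $\kappa\leq q<q+\delta\leq1-\kappa$, we can apply Theorem~\ref{T:local}
with $\eps=1/4$. We obtain $R$, $Z$ and $S$ with
\begin{equation}\label{eq:sizes}
\log|R|=O(n^{1/7}\log n),\qquad\E|S|=O(n^{9/7}),\qquad
\P(Z\cup S\in A)\geq3/4.
\end{equation}
(If $R$ is empty, the first bound is not needed.) Here $Z$ is distributed as
the set of unavailable tiles at parameter $p+\delta$.

By Lemma~\ref{L:FK}(i), $1-T_n(p+\delta)\leq2^{-L-1}$. So
Proposition~\ref{P:container}, at parameter $p+\delta$, provides a container
$C$ jointly distributed with $Z$. Couple $C$ and $S$ so that they are
conditionally independent given $Z$. By Theorem~\ref{T:local}(i), the
conditional law of $S$ given $Z$ depends only on $Z\cap R$. Thus $C$,
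$Z\cap R$, $S$ is a Markov chain, and by Proposition~\ref{P:container}(iii),
\eqref{eq:sizes} and the choice of $h$,
\[
I(C;S)\leq I(C;Z\cap R)\leq dN^2\,2^{-h}|R|=o(1).
\]
By Pinsker's inequality, the law of $(C,S)$ is within total variation distance
$o(1)$ of the product of its marginals. Hence
\[
\P(C\cap S\neq\emptyset)\leq\E|S|\cdot\max_t\P(t\in C)+o(1).
\]

We have $s_L\geq L^{d-1}/(d-1)!$, and $h\leq L$ for large $n$. Since $d\geq3$,
Proposition~\ref{P:container}(ii) gives
\[
\max_t\P(t\in C)=O\bigl((h/L)^{2}\bigr)=O(n^{-10/7}\log^4n).
\]
Combining this with \eqref{eq:sizes}, we conclude that
$\P(C\cap S\neq\emptyset)=o(1)$. So, with probability at least $1/2-o(1)$, the
set $C\setminus Z$ contains a tiling and $C$ is disjoint from $S$. On this
event the tiling avoids $Z\cup S$, and therefore $Z\cup S\notin A$. For large
$n$ this contradicts the last inequality in \eqref{eq:sizes}.
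\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Combine Propositions~\ref{P:find} and~\ref{P:seed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $p<p_c$, and let $\delta=(p_c-p)/2$. By
Theorem~\ref{T:criterion}, $T_n(p+\delta)<1/2$ whenever $n\geq n_0$ and
$n^{-1/7}<\delta$. For such $n$, Lemma~\ref{L:FK}(ii) gives
$T_n(p)\leq2^{-c_0\delta n}$.

Now suppose that $p_c<p<1$, and fix $p'\in(p_c,p)$. Since $T_n$ is increasing
in its argument, $T_n(p')\to1$. Choose $n\geq n_0$ with $T_n(p')\geq1/2$ and
$p'+n^{-1/7}\leq p$. By Proposition~\ref{P:find} and monotonicity, $(N,p)$ is
a seed for some $N$, and Proposition~\ref{P:seed} gives the upper bound on the
failure probability. For the lower bound, the origin is uncovered with
probability $(1-p)^{s_n}$.
\end{proof}

\section*{Open problems}
\begin{enumerate}
\item[(i)] For $d\geq3$ and $p<p_c$, is $T_n(p)\leq\exp(-c\,2^n)$? In the
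plane this follows from $T_{n+1}\leq2T_n^2$. A related question is whether,
below $p_c$, every collection of disjoint available tiles must with high
probability leave a positive fraction of the cube uncovered.
\item[(ii)] Let $p_n$ solve $T_n(p_n)=1/2$. We have shown that $p_n\to p_c$,
and that $p_n\geq p_c-n^{-1/7}$ for large $n$. Is there a polynomial bound in
the other direction?
\item[(iii)] For $p>p_c$, does $n^{-(d-1)}\log(1-T_n(p))$ converge? If so,
does the limit tend to $0$ as $p$ decreases to $p_c$?
\end{enumerate}

\end{document}
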